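\documentclass[10pt]{article}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\W}{\mathcal{W}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\FIW}{\mathrm{FI}_{\mathcal{W}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oo}{\overline}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

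\title{\bf Convergent $\FIW$--algebras come from curves:\\
a classification for domains and hypersurface complements,\\
and undecidability in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The passage from representation stability to point counts over $\mathbb F_q$ relies on the convergence of a series formed from the stable multiplicities of a graded $\FIW$--algebra. Jim\'enez Rolland and Wilson asked which relations make this series converge. We give a complete answer for integral domains, with generators in any $\FIW$--degree. The series converges for all large $q$ if and only if the algebra consists of rational functions on the powers of a variety whose poles are pulled back from correspondences on a single curve. It converges for all $q>1$ if and only if there are no such poles. In every other case the multiplicities grow factorially, so there is a gap between exponential and factorial growth. We prove the same gap, with the same criterion, for the part of the cohomology of a symmetric hypersurface complement generated in degree one. For arbitrary presentations we show that no effective criterion exists: convergence is undecidable, even for quadratic relations among generators of $\FIW$--degree $2$.
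\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{The convergence problem}

Let $\W_n$ be the symmetric group $S_n$ or the hyperoctahedral group $B_n$, and let $A$ be a finitely generated graded $\FIW$--algebra over a field $\kk\subseteq\C$. For a character polynomial $P$ and a real number $q>1$, form the series
\begin{equation}\label{SERIES}
\sum_{d=0}^\infty \frac{\lim_{n\to\infty}\langle P_n,A^d_n\rangle_{\W_n}}{(-q)^d}.
\end{equation}
For the cohomology of the braid arrangement complement, Church, Ellenberg and Farb \cite{CEF} proved that (\ref{SERIES}) converges and that it computes the limit of a statistic on squarefree polynomials over $\mathbb F_q$. Jim\'enez Rolland and Wilson \cite{JW2} did the same in type B/C. They also showed that convergence is automatic for algebras generated in $\FIW$--degree at most $1$ \cite{JW1}, and that it fails for free commutative algebras generated in $\FIW$--degree $2$. They asked for criteria on the relations of an algebra that guarantee convergence \cite[Problem 3.5]{JW2}.

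Each algebra has a \emph{threshold} $\gamma(A)\in[0,\infty]$. If $q>\gamma(A)$ then (\ref{SERIES}) converges absolutely for every $P$, and if $q<\gamma(A)$ then it diverges for some $P$ (Lemma \ref{THRESHOLD}). We say that $A$ has \emph{factorial growth} if, for some $P$ and $c>0$, the $d$th numerator is at least $d^{cd}$ infinitely often. This is the largest possible order of growth, and it rules out every $q$ at once.

In this paper we determine when $\gamma(A)$ is finite for two large classes of algebras, and we show that no algorithm can do so in general.

\subsection*{A classification of $\FIW$--domains}

The proofs of convergence in \cite{JW2} rest on the Arnold relation, which is a form of the partial fraction identity for the Cauchy kernel $1/(t_i-t_j)$. Our main theorem says that, among integral domains, kernels of this one-variable kind are the only source of convergence.

Call $A$ of \emph{Cauchy type} if it embeds, as an $\FI$--algebra, in an algebra of the form
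\[
n\longmapsto B^{\otimes n}\big[\,p(t_i,t_j)^{-1}\;\big|\; i\ne j\,\big].
\]
Here $B$ is an algebra over an extension field of $\kk$, $t$ is a \emph{single} element of $B$, and $p$ is a nonzero polynomial in two variables (Definition \ref{CAUCHY}). Call $A$ of \emph{product type} if one can take $p=1$. An \emph{$\FIW$--domain} is a finitely generated graded $\FIW$--algebra consisting of integral domains and injective maps.

\medskip
\noindent{\bf Theorem \ref{MAIN} (Trichotomy for $\FIW$--domains).} {\it Let $A$ be an $\FIW$--domain, with generators in any $\FIW$--degrees. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $A$ is of product type, and $\gamma(A)\le1$.
\item[(II)] $A$ is of Cauchy type but not of product type, and $1<\gamma(A)<\infty$.
\item[(III)] $A$ is not of Cauchy type, and $A$ has factorial growth.
\end{enumerate}}

No geometry is assumed in this theorem. From the convergence of (\ref{SERIES}) for all $P$ at a single value of $q$, the proof constructs a variety $Y$, realizes $A_n$ as an algebra of rational functions on $Y^n$, and finds one map from $Y$ to a curve that accounts for all the poles. Case (I) is a converse, for domains, to the convergence theorem of \cite{JW1}. Theorem \ref{POLES} decides between the three cases from the poles of any given realization. For instance, the algebra generated by the inverse squared distances between $n$ points of $\C^m$ is in case (II) for $m=1$ and in case (III) for all $m\ge2$, although its Krull dimension always grows linearly in $n$.

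\subsection*{Hypersurface complements}

Let $V=\C^m$, equipped in type B/C with a linear involution, so that $\W_n$ acts on $V^n$. Take finitely many irreducible polynomials $f(y_1,\dots,y_r)$ in vector variables $y_i\in V$. Let $X_n\subseteq V^n$ be the complement of the hypersurfaces defined by all of their images under $\FIW$--morphisms. Let $\Lambda_n\subseteq H^*(X_n;\C)$ be the subalgebra generated by $H^1$.

We say that the family \emph{comes from a curve} if there are a nonconstant $t\in\C(V)$ and a nonzero polynomial $p$ such that each of these hypersurfaces either involves a single point $y_i$, or is a component of the divisor of zeroes of some $p(t(y_i),t(y_j))$. The reflection arrangements of types A and B/C are the cases $t=y$ and $t=y^2$, with $p(u,v)=u-v$.

\medskip
\noindent{\bf Theorem \ref{HYPER} (Dichotomy for hypersurface complements).} {\it If the family comes from a curve, then $\gamma(\Lambda)<\infty$. Otherwise $\Lambda$ has factorial growth.}
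\medskip

For hyperplanes, $\Lambda_n$ is the entire cohomology ring. Thus the cohomology of a symmetric family of hyperplane complements in $\C^n$ has finite threshold exactly when no hyperplane involves three or more coordinates (Corollary \ref{PLANES}).

\subsection*{Arbitrary presentations}

Our last result shows that, for general presentations, no effective criterion on the relations can be both necessary and sufficient.

\medskip
\noindent{\bf Theorem \ref{UNDEC} (Convergence is undecidable).} {\it From a counter machine $M$ one can compute a finite presentation of an $\FIW$--algebra $A_M$, commutative or anticommutative as desired, with generators of graded degree $1$ and $\FIW$--degree $2$, and with quadratic monomial and binomial relations on at most three indices, such that:
\begin{itemize}
\item if $M$ does not halt, then (\ref{SERIES}) converges absolutely for every $P$ and every $q>1$;
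\item if $M$ halts, then (\ref{SERIES}) diverges for $P=1$ and every $q>1$.
\end{itemize}}

We note the limits of these results. They concern the series (\ref{SERIES}) in characteristic zero, and divergence of the series need not imply divergence of any point count. We do not classify reduced algebras that are not domains. For curved hypersurfaces, the upper bound in Theorem \ref{HYPER} covers $\Lambda$ and not the rest of the cohomology.

\subsection*{Related work}

The closest earlier results are those of \cite{CEF,JW1,JW2} described above. Farb and Wolfson \cite{FW} introduced the term \emph{weakly convergent} for exponential growth and proved convergence for configuration spaces of varieties. Casto \cite{Casto} treated orbit configuration spaces. Breloer and Riener \cite{BR} recently proved polynomial growth of the stable multiplicities of the quotient of $\kk[x_1,x_2,\dots]$ by a nonzero homogeneous symmetric ideal. We know of no earlier theorem that derives the structure of an algebra from its convergence. Some of these papers require bounds that are uniform in $n$. Our upper bounds hold for all $n$ and our lower bounds hold stably, so the distinction does not affect our theorems.

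The function fields of powers of a variety, and their symmetric subfields, have been studied by Rovinsky \cite{Rov1,Rov2}; see also Nagpal--Snowden \cite{NS}. The basic example in case (II) is the Orlik--Terao algebra of the braid arrangement, for which see Moseley--Proudfoot--Young \cite{MPY}.

Several of our tools are borrowed. Proving divergence by counting graphs goes back to \cite{JW2}. Conditioning on an infinite set of spare indices, as in Section \ref{MODELS}, is the standard device in proofs of the Aldous--Hoover theorem \cite{Austin}. The use of a field of definition in Lemma \ref{PENCIL} is a canonical base argument from geometric stability theory \cite{Pillay}. Clearing a symmetric common denominator, as in Section \ref{UPPERSEC}, is familiar from the shuffle algebras of Feigin and Odesskii \cite{FO}. Undecidability results for Hilbert series of associative algebras are due to Anick \cite{Anick}, and Ghosh and Lopez \cite{GL} use paths of variables to prove that equivariant ideal membership is undecidable.

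\section{Foundations: growth of $\FIW$--algebras}

\subsection{The threshold}

We use the terminology of \cite[Section 2]{JW2}. Every $\FIW$--algebra whose growth we measure is graded, is commutative or graded-commutative, has $A^0=\kk$, and is generated by finitely many homogeneous elements of positive degree. The limits in (\ref{SERIES}) then exist \cite[Lemma 3.3]{JW1}. We write $A_S$ for the value of $A$ on a set of indices $S$, defined as a colimit when $S$ is infinite. An element is \emph{sign-invariant} if it is fixed by all sign changes; in type A this condition is empty.

\begin{defn}{\bf (Threshold; factorial growth).} For $a\ge0$ put
\[
b_a(d)=\lim_{n\to\infty}\dim_\kk (A^d_n)^{\W_{n-a}},\qquad
\gamma(A)=\sup_a\,\limsup_{d\to\infty}\, b_a(d)^{1/d}.
\]
The algebra $A$ has \emph{factorial growth} if there are $a$ and $c>0$ with $b_a(d)\ge d^{cd}$ for infinitely many $d$.
\end{defn}

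The next lemma, a version of \cite[Lemma 3.4]{JW1}, reconciles this with the introduction.

\begin{lem}\label{THRESHOLD}{\bf (Invariants control convergence).}
Each $b_a(d)$ is the numerator of (\ref{SERIES}) for some $P$. For each $P$, the numerator is $O(b_a(d))$ for some $a$. Hence (\ref{SERIES}) converges absolutely for all $P$ if $q>\gamma(A)$, and diverges for some $P$ if $q<\gamma(A)$.
\end{lem}

\begin{proof}
For the first claim take $P$ to be the character of $\kk[\W_n/\W_{n-a}]$. Every character polynomial is a linear combination of characters of free modules $M_\W(U)$, with $U$ an irreducible representation of some $\W_a$. The representation $M_\W(U)_n$ is a summand of $\kk[\W_n/\W_{n-a}]$, and $b_a(d)$ increases with $a$. This gives the second claim.
\end{proof}

For a finite set $\Sigma$, the \emph{shift} $n\mapsto A_{\Sigma\sqcup[n]}$ is again finitely generated. Its function $b_a$ is the function $b_{a+|\Sigma|}$ of $A$. Shifting therefore changes neither the threshold nor the property of factorial growth.

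\subsection{A family of graphs}

For even $v$, let $\cG_v$ be a set of representatives for the isomorphism classes of simple cubic graphs on $v$ vertices with no nontrivial automorphism. Bollob\'as \cite{Bol} proved that the number of unlabelled cubic graphs is asymptotic to the number of labelled ones divided by $v!$. In particular almost all of them are asymmetric, and
\[
|\cG_v|=v^{v/2}e^{O(v)}.
\]
So $A$ has factorial growth as soon as there are $a$ and $C$ such that, for all large even $v$,
\begin{equation}\label{TEST}
b_a(d)\ge C^{-v}|\cG_v|\qquad\text{for some } d\le Cv.
\end{equation}

For $\Gamma\in\cG_v$, let $\Gamma'$ be the result of subdividing each edge once. It is bipartite and has $3v$ edges. Let $\Gamma''$ be the result of subdividing each edge of $\Gamma'$ once. We call the vertices of $\Gamma'$ \emph{nodes} and the remaining vertices of $\Gamma''$ \emph{midpoints}. Each midpoint has two adjacent nodes, its \emph{ends}. The \emph{star} $U_a$ of a node $a$ consists of $a$ and the two or three midpoints adjacent to it. Distinct stars have at most one vertex in common.

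\section{Convergence for algebras of Cauchy type}\label{UPPERSEC}

\begin{defn}\label{CAUCHY}{\bf (Cauchy type; product type).}
An $\FIW$--algebra $A$ is of \emph{Cauchy type} if there are a field $F\supseteq\kk$, a supercommutative $F$--algebra $B$, an even element $t\in B$, a nonzero $p\in F[u,v]$, and an injective morphism of $\FI$--algebras over $\kk$
\[
A_n\longrightarrow B^{\otimes_F n}\big[\,p(t_i,t_j)^{-1}\;\big|\;i\neq j\,\big].
\]
The subscript $i$ indicates the $i$th tensor factor. The morphism need not respect gradings or sign changes. If $p=1$ is possible, $A$ is of \emph{product type}.
\end{defn}

For general $p$, repeated partial fractions create ever more complicated denominators, so we cannot reduce graphs to forests as in \cite{JW2}. We count symmetric numerators instead.

\begin{prop}\label{UPPER}{\bf (Upper bounds).}
If $A$ is of Cauchy type then $\gamma(A)<\infty$. If $A$ is of product type then $\gamma(A)\le1$.
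\end{prop}

\begin{proof}
It suffices to bound the $S_{n-a}$--invariants. Choose finitely many generators of $A$ as an $\FI$--algebra. Their images can be written using finitely many even or odd elements $u^{(1)},\dots,u^{(h)}$ of $B$, and coefficients from a finite set $\mathcal C\subset F$. Enlarge $\mathcal C$ to contain the coefficients of $p$. Then there is a constant $L$ such that each element of $A_n^d$ is a $\kk$--linear combination of terms
\begin{equation}\label{TERM}
c\;\prod_{i=1}^n\mu_i\big(u^{(1)}_i,\dots,u^{(h)}_i\big)\;\prod_{i\ne j}p(t_i,t_j)^{-e_{ij}} .
\end{equation}
Here $c$ is a product of at most $d$ elements of $\mathcal C$, the $\mu_i$ are monomials of total degree at most $Ld$, and the $e_{ij}\ge 0$ have sum at most $Ld$.

Put $m_i=\sum_j(e_{ij}+e_{ji})$. Call $\tau(i)=(\mu_i,m_i)$ the \emph{type} of the index $i$, and $|\tau(i)|=\deg\mu_i+m_i$ its \emph{weight}. The weights have sum at most $D=3Ld$. There are at most $(w+1)^h$ types of weight $w$, so the product over types of positive weight
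\[
\Phi(z)=\prod_{\theta}\big(1-z^{|\theta|}\big)^{-1}
\]
converges for $0<z<1$.

Fix the function $\tau$. Since $e_{ij}\le\min(m_i,m_j)$, the terms (\ref{TERM}) with this $\tau$ have the common denominator
\[
\Delta_\tau=\prod_{i\ne j}p(t_i,t_j)^{\min(m_i,m_j)}.
\]
Let $\delta=\deg p$ and $D'=2\delta D$. Let $\mathcal C_d\subset F$ be the $\kk$--span of the products of at most $d+D^2$ elements of $\mathcal C$. Its dimension is bounded by a polynomial in $d$. Each of our terms lies in the space $V_\tau$ of elements
\[
\Delta_\tau^{-1}\cdot N\cdot\prod_i\mu_i ,
\]
where $N$ is a polynomial in the $t_i$ with $m_i>0$, of degree at most $D'$ in each variable, with coefficients in $\mathcal C_d$. Thus $A^d_n$ is a subquotient of the $S_n$--representation $\bigoplus_\tau V_\tau$.

An $S_{n-a}$--orbit of functions $\tau$ is determined by the types of the $a$ fixed indices and by the number $n_\theta$ of other indices of each type $\theta$ of positive weight. The stabilizer of $\tau$ fixes $\Delta_\tau$, and each of its factors $S_{n_\theta}$ acts on $\prod\mu_i$ trivially or by the sign. An invariant in $V_\tau$ is therefore represented by an $N$ that is symmetric or alternating in each group of $n_\theta$ variables. So the invariants have dimension at most
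\[
\dim\mathcal C_d\cdot(D'+1)^a\cdot\prod_\theta\binom{D'+n_\theta}{n_\theta}.
\]
The types of the fixed indices can be chosen in polynomially many ways. Up to a factor polynomial in $d$, we conclude that $\dim(A^d_n)^{S_{n-a}}$ is at most
\[
\sum_{\sum n_\theta|\theta|\le D}\ \prod_\theta\binom{D'+n_\theta}{n_\theta}\ \le\ z^{-D}\,\Phi(z)^{D'+1}
\]
for every $0<z<1$. Hence $\gamma(A)\le z^{-3L}\Phi(z)^{6\delta L}$. If $p=1$ then $\delta=0$, and we let $z\to1$.
\end{proof}

\section{Configurations of generic points}\label{GEOM}

This section contains the geometry common to Theorems \ref{MAIN} and \ref{HYPER}.

\subsection{Points and divisors}

Let $F$ be a field of characteristic zero. Let $E=F(Y)$ be the function field of a geometrically integral affine $F$--variety $Y$ of dimension $m$. For a finite set $S$ put
\[
R_S=E^{\otimes_F S},\qquad Q_S=\Frac R_S=F(Y^S).
\]
The ring $R_S$ is a regular noetherian domain, and $D\otimes_F R_S$ is a domain for every domain $D\supseteq F$.

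Fix an algebraically closed field $\K$ of infinite transcendence degree over $F$. A \emph{point} is an $F$--embedding $y\colon E\to\K$, that is, a generic point of $Y(\K)$. A tuple of points $y_S=(y_i)_{i\in S}$ generates a subfield $F(y_S)$ of $\K$ and defines a map $R_S\to\K$. We say that the tuple \emph{realizes} the kernel of this map. The height of the kernel is
\[
m|S|-\trdeg_F F(y_S),
\]
which we call the \emph{corank} of the tuple. The tuple is \emph{independent} if its corank is zero, and \emph{dependent} otherwise. Two tuples with the same kernel are conjugate under $\mathrm{Aut}(\K/F)$.

A \emph{divisor} is a prime $\fp\subset R_S$ of height one. The corank of a subtuple is a monotone and supermodular function of its index set. A tuple realizing $\fp$ therefore has a unique minimal dependent subtuple. Its index set $T$ is the \emph{support} of $\fp$, and $|T|\ge2$. The ideal $(\fp\cap R_T)R_S$ is prime and nonzero, so it equals $\fp$. We identify $\fp$ with the divisor $\fp\cap R_T$ of $R_T$. A divisor is \emph{binary} if $|T|=2$.

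\begin{rem}\label{ABSORB}{\bf (Absorbing indices).}
Let $S=\Sigma\sqcup S'$, and let $y_S$ be a tuple such that $y_{\Sigma\cup\{i\}}$ is independent for each $i\in S'$. Replace $F$ by $Q_\Sigma$, embedded in $\K$ by $y_\Sigma$, and replace $Y$ by its base change. Then $y_{S'}$ is a tuple of points in the new sense. The new ring $R_{S'}$ is a localization of $R_S$, the local rings at the two kernels agree, and the new corank of $y_U$ is the old corank of $y_{\Sigma\cup U}$. In particular, a divisor whose support has at least three elements can be turned into a divisor of $R_{\{1,2,3\}}$ with full support.
\end{rem}

\begin{defn}{\bf (Forks).}
Let $\cD$ be a set of divisors of $E\otimes_FE$. A \emph{fork} for $\cD$ is a triple of points $(y,y',z)$ of corank $2$ such that each of $(y,z)$ and $(y',z)$ realizes a member of $\cD$. The condition on the corank says that $y$ and $y'$ are algebraically independent of each other over $F(z)$. The fork is \emph{open} if $(y,y')$ is independent.
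\end{defn}

An open fork joins two unrelated points by a path of length two. If this is impossible, then a curve appears.

\begin{lem}\label{PENCIL}{\bf (Without open forks, there is a curve).}
Let $\cD$ be a nonempty set of divisors of $E\otimes_FE$, closed under exchanging the two factors, with no open fork. Then there is $t\in E$, transcendental over $F$, such that every member of $\cD$ contains $p(t_1,t_2)$ for some nonzero $p\in F[u,v]$.
\end{lem}

\begin{proof}
Bars denote algebraic closures in $\K$. Write $y\sim z$ if $(y,z)$ realizes a member of $\cD$, and in that case put $I(y,z)=\oo{F(y)}\cap\oo{F(z)}$. This field has transcendence degree at most $1$ over $F$, since $(y,z)$ has corank $1$.

Let $(y,y',z)$ be a fork. It has transcendence degree $3m-2$, while $(y,y')$ has transcendence degree at most $2m-1$. So $z$ has transcendence degree $m-1$ over each of $\oo{F(y)}$, $\oo{F(y')}$ and $\oo{F(y,y')}$. The Zariski closures of $z$ over these three fields are irreducible subvarieties of $Y_\K$ of the same dimension, and the third lies in the first two. They are therefore one and the same hypersurface $H$. The minimal field of definition of $H$ lies in $\oo{F(y)}\cap\oo{F(y')}$. It contains an element $c$ transcendental over $F$, because $H$ contains the generic point $z$. Since $y$ and $y'$ are independent of each other over $F(z)$, we also have $c\in\oo{F(z)}$. Thus
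\[
I(y,z)=I(y',z)=\oo{F(c)}.
\]

Given any $y\sim z$ and $y'\sim z$, we can choose $y''$ so that both $(y,y'',z)$ and $(y',y'',z)$ are forks. Hence $I(y,z)$ is a field $I(z)=\oo{F(c)}$ depending only on $z$. In particular it is stable under $\mathrm{Aut}(\K/F(z))$. The coefficients of the minimal polynomial of $c$ over $F(z)$ therefore lie in $I(z)$, and one of them, say $z(t)$, is transcendental over $F$. So $I(z)=\oo{F(z(t))}$. As all points are conjugate, this holds for every point $z$, with the same $t$.

Finally, if $y\sim z$ then $z\sim y$, so $I(y)=I(z,y)=I(y,z)=I(z)$. Hence $y(t)$ and $z(t)$ are algebraically dependent over $F$.
\end{proof}

\subsection{Drawing graphs}

\begin{defn}{\bf (Connectors).}
A \emph{connector} is a triple of points $(y,y',z)$ that either realizes a divisor of $R_{\{1,2,3\}}$ with full support, or is an open fork. Its corank $\kappa$ is $1$ in the first case and $2$ in the second. In both cases $(y,y')$ is independent, and each of $y,y'$ has transcendence degree $m-1$ over the other two points.
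\end{defn}

\begin{lem}\label{CONFIG}{\bf (Configurations with few incidences).}
Let $(y,y',z)$ be a connector of corank $\kappa$. Let $\Gamma\in\cG_v$, and identify the vertices of $\Gamma''$ with a subset of $[n]$. There is a tuple $(y_i)_{i\in[n]}$ of corank $3v\kappa$ with the following properties.
\begin{enumerate}
\item[(a)] For each midpoint $e$, with its ends $a,b$ suitably ordered, $(y_a,y_b,y_e)$ has the same kernel as $(y,y',z)$.
\item[(b)] Every dependent pair lies in a star.
\item[(c)] If $\kappa=1$, the triples in (a) are the only dependent subtuples with at most three elements.
\item[(d)] If $\kappa=2$, every nonempty subset $U$ of a star has corank at most $|U|-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assign an independent tuple to the indices that are not midpoints. Then choose the points $y_e$ one at a time so that (a) holds and so that, over $F(y_a,y_b)$, the point $y_e$ is algebraically independent of all earlier points. Each midpoint raises the corank by $\kappa$, so the total is $3v\kappa$.

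Call a set of indices \emph{closed} if it contains the ends of each of its midpoints. Adding a midpoint to a set containing its ends raises the corank by at least $\kappa$, and adding an index never lowers the corank. Comparing with the total, we see that the corank of a closed set is exactly $\kappa$ times its number of midpoints. So disjoint closed sets generate algebraically independent fields. Two indices that do not lie in a common star lie in disjoint closed sets, which proves (b).

Let $e$ be a midpoint with ends $a,b$, in either order. Let $N_b=[n]\setminus U_b$, a closed set containing $a$. The set $N_b\cup\{b,e\}$ is also closed, so $(y_b,y_e)$ has transcendence degree $2m-\kappa$ over $F(y_{N_b})$. Since $y_b$ has transcendence degree $m-1$ over $F(y_a,y_e)$, the point $y_e$ has transcendence degree at least $m+1-\kappa$ over $F(y_{N_b})$. In other words,
\begin{equation}\label{PEEL}
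\text{adding $e$ to a set disjoint from $U_b$ raises the corank by at most $\kappa-1$.}
\end{equation}
Part (d) follows by adding the midpoints of $U$ one at a time. For (c), let $U$ have at most three elements, contain a midpoint, and not be one of the triples in (a). As $\Gamma'$ has no triangles, some midpoint $e\in U$ has an end $b$ with $U\cap U_b=\{e\}$. By (\ref{PEEL}), removing $e$ does not change the corank. By induction $U$ is independent.
\end{proof}

\section{The classification of $\FIW$--domains}

Throughout this section $A$ is an $\FIW$--domain.

\begin{defn}{\bf (Models; poles).}
A \emph{model} of $A$ consists of a field $F\supseteq\kk$, a function field $E=F(Y)$ as in Section \ref{GEOM}, and an injective morphism of $\FI$--algebras $A_S\to Q_S$. A \emph{pole} of the model is a divisor $\fp\subset R_S$ at which some element of $A_S$ has negative order.
\end{defn}

Hypersurfaces that involve a single factor of $Y^S$ do not count as poles. The element exhibiting a pole can be taken to be homogeneous. It can also be taken to be sign-invariant. Indeed, an element is integral over the ring generated by the elementary symmetric functions of its sign conjugates, so one of these functions must have negative order at $\fp$.

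\subsection{Constructing a model}\label{MODELS}

Let $Z$ be a countably infinite set of spare indices, disjoint from $N=\{1,2,\dots\}$. We work in the fraction field of $A_{Z\sqcup N}$, on which all permutations of $Z\sqcup N$ act. Each element of this field involves only finitely many indices. For finite $S\subset N$ put
\[
F_S=\Frac A_{Z\sqcup S},\qquad F=F_\varnothing,\qquad E=F_{1}.
\]
We omit braces in subscripts, and $F_1F_2$ denotes a compositum.

\begin{prop}\label{NOMODEL}{\bf (A new function of two indices forces factorial growth).}
If $F_{12}\ne F_1F_2$, then $A$ has factorial growth.
\end{prop}

\begin{proof}
Choose a homogeneous $x=x(1,2)\in A_{Z\sqcup\{1,2\}}$ outside $F_1F_2$. We first make $x$ invariant under $\W_2$, which preserves $F_1F_2$. The letter $z$ will always denote an index of $Z$ that has not yet been used.

In type B/C we may take $x$ to be an eigenvector for the sign changes at $1$ and $2$. The product $x(1,2)\,x(1,z)\,x(z,2)$ is then fixed by both sign changes, and it still lies outside $F_1F_2$. Rename it $x$. Next, replace $x$ by its symmetric or its antisymmetric part. In the antisymmetric case, multiply it by $x(1,z)-x(2,z)\in F_1F_2$. This factor is nonzero, since otherwise $x$ would not depend on its first index and would lie in $F_2$. We now have a homogeneous $\W_2$--invariant element $x\in A_{\Sigma\sqcup\{1,2\}}$ outside $F_1F_2$, with $\Sigma\subset Z$ finite.

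We claim that the squarefree monomials in the elements $x(i,j)$, for $i<j$ in $N$, are linearly independent over $\kk$. Suppose not, and take a relation involving as few of these elements as possible. Write it as $\alpha\,x(i,j)+\beta=0$, where $\alpha$ and $\beta$ are polynomials in the others. By minimality $\alpha\ne0$. Exchange every index of $N\setminus\{i,j\}$ that occurs with an unused index of $Z$. This automorphism fixes $x(i,j)$ and carries $\alpha$ and $\beta$ into $F_iF_j$. Hence $x(i,j)\in F_iF_j$, a contradiction.

The monomials of the graphs in $\cG_v$ therefore have linearly independent $\W_n$--orbit sums in $A_{\Sigma\sqcup[n]}$ for all $n\ge v$. This gives (\ref{TEST}).
\end{proof}

\begin{prop}\label{MODEL}{\bf (Existence of a model).}
If $F_{12}=F_1F_2$, then $A$ has a model.
\end{prop}

\begin{proof}
We show that $F_S=\Frac(E^{\otimes_FS})$ and that $E$ is finitely generated over $F$.

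For $j\notin S$, the fields $F_S$ and $F_j$ are linearly disjoint over $F$. To see this, let $\sum\alpha_l\beta_l=0$, where the $\alpha_l\in F_S$ are linearly independent over $F$ and $\beta_l\in F_j$. Exchanging $j$ with an unused index of $Z$ fixes the $\alpha_l$ and moves the $\beta_l$ into $F$. So all $\beta_l$ vanish. It follows that $E^{\otimes_FS}\to F_S$ is injective. In particular $E\otimes_FE$ is a domain, so $F$ is algebraically closed in $E$.

Let $T\subset N$ be finite and let $i,j\notin T$ be distinct. A bijection $Z\to Z\sqcup T$ transports the hypothesis to the equality $F_{T\cup\{i,j\}}=F_{T\cup\{i\}}F_{T\cup\{j\}}$. By induction, $F_S$ is the compositum of the fields $F_i$ for $i\in S$.

Let $r\ge1$ bound the $\FIW$--degrees of the generators of $A$. The $\kk$--algebra $A_r$ is finitely generated. So there is a finite $Z_0\subset Z$ such that $A_r$ lies in the compositum of the fields $\Frac A_{Z_0\sqcup\{i\}}$ for $i\in[r]$. By symmetry, if $Z'$ and $S$ are any disjoint finite sets of indices with $|Z'|=|Z_0|$ and $|S|\ge r$, then $A_S$ lies in the compositum of the fields $\Frac A_{Z'\sqcup\{i\}}$ for $i\in S$. Taking $S=T\sqcup\{1\}$, and enlarging $T$ if necessary, we obtain
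\[
A_{T\sqcup\{1\}}\subset F\cdot\Frac A_{Z'\sqcup\{1\}}\qquad\text{for disjoint finite }T,Z'\subset Z\text{ with }|Z'|=|Z_0|.
\]
Given any finite $T\subset Z$, choose $Z'$ disjoint from $T\cup Z_0$. Applying this inclusion twice gives
\[
A_{T\sqcup\{1\}}\subset F\cdot\Frac A_{Z'\sqcup\{1\}}\subset F\cdot\Frac A_{Z_0\sqcup\{1\}}.
\]
So $E=F\cdot\Frac A_{Z_0\sqcup\{1\}}$ is finitely generated over $F$. The inclusions $A_S\subset F_S$ form a model.
\end{proof}

\subsection{Poles force growth}

Now fix any model of $A$. Absorbing indices as in Remark \ref{ABSORB} yields a model of a shift of $A$, so we may do this freely when proving lower bounds.

\begin{prop}\label{EXP}{\bf (One pole forces exponential growth).}
If the model has a pole, then $\gamma(A)>1$.
\end{prop}

\begin{proof}
After absorbing indices, we have a homogeneous sign-invariant element $x\in A_2$ with a pole $\fp\subset E\otimes_FE$. Let $L$ be a field with an $F$--embedding $E\to L$, which we regard as an index $0$, and let $S$ be a finite set. Consider the \emph{path monomials}
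\[
x(0,i_1)^{e_1}\,x(i_1,i_2)^{e_2}\cdots x(i_{l-1},i_l)^{e_l}\ \in\ \Frac(L\otimes_FR_S),
\]
where $l\ge0$, the indices $i_1,\dots,i_l\in S$ are distinct, and all exponents are positive. We prove by induction on $|S|$, for all $L$, that they are linearly independent over $L$.

Take a nontrivial relation. Some path in it is nonempty. Let $j$ be its first index, and let $e$ be the largest exponent of $x(0,j)$ in the relation. By faithful flatness there is a prime of $L\otimes_FE$ lying over $\fp$. Let $L'$ be its residue field, and let $\mathcal O$ be the localization of $L\otimes_FR_S$ at the kernel of the resulting map to $L'\otimes_FR_{S\setminus\{j\}}$. Then $x(0,j)^{-1}$ lies in the maximal ideal of $\mathcal O$. Every other factor of a path monomial is a unit of $\mathcal O$, because the corresponding copy of $E\otimes_FE$ injects into the target. Divide the relation by $x(0,j)^e$ and pass to the residue field. Exactly the terms beginning with $x(0,j)^e$ survive. They give a nontrivial relation over $L'$ among path monomials in $S\setminus\{j\}$ that start from $j$. This contradicts the inductive hypothesis.

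Now take $L=E$. For each composition $(e_1,\dots,e_l)$ of $s$, sum the path monomials over all $i_1,\dots,i_l$. For large $n$ this gives $2^{s-1}$ linearly independent $\W_{n-1}$--invariants of degree $s\deg x$. Hence $\gamma(A)\ge2^{1/\deg x}$.
\end{proof}

\begin{prop}\label{FACT}{\bf (Connectors force factorial growth).}
If the model has a pole that is not binary, or if its binary poles admit an open fork, then $A$ has factorial growth.
\end{prop}

\begin{proof}
In the first case we absorb indices to obtain a homogeneous sign-invariant element $x\in A_3$ having a pole with full support. A triple realizing this pole is a connector with $\kappa=1$. In the second case, let $(y,y',z)$ be the open fork. The two elements exhibiting its poles may involve further indices. We assign to these indices points that are independent over $F(y,y',z)$, and absorb them. This gives homogeneous sign-invariant $x,x'\in A_2$ such that $(y,z)$ realizes a pole of $x$ and $(y',z)$ realizes a pole of $x'$.

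A \emph{label} is a formal symbol $x(i,j,l)$ in the first case, and $x(i,j)$ or $x'(i,j)$ in the second, with distinct indices in $[n]$. For a set $\Pi$ of labels, let $\mu_\Pi\in A_n$ be the product of the corresponding elements. For a valuation $\nu$ of $Q_{[n]}$ that is trivial on $F$, let $\Pol(\nu)$ be the set of labels with negative valuation. Call such a set a \emph{pole set}. The group $S_n$ permutes the pole sets.

The monomials $\mu_\Pi$, for pole sets $\Pi$ of a given size, are linearly independent. Indeed, if $\Pi=\Pol(\nu)$ and $\Pi'$ is any other set of labels of the same size, then $\nu(\mu_\Pi)<\nu(\mu_{\Pi'})$. So $\mu_\Pi$ cannot occur in a linear relation among such monomials. Consequently, distinct $S_n$--orbits of pole sets of the same size give linearly independent $\W_n$--invariants.

Let $\Gamma\in\cG_v$ and let $n$ be large. Take the tuple of Lemma \ref{CONFIG}, with kernel $\fq\subset R_{[n]}$. Choose a valuation $\nu$ whose ring dominates the local ring at $\fq$. A label whose indices carry an independent subtuple has valuation zero. A label whose indices realize one of its poles has negative valuation. By Lemma \ref{CONFIG}(b) and (c), the set $\Pol(\nu)$ has $O(v)$ elements. Join two indices whenever they occur in a common label of $\Pol(\nu)$. The resulting graph has $O(v)$ edges, and by Lemma \ref{CONFIG}(a) it contains $\Gamma''$.

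A graph with $O(v)$ edges has $2^{O(v)}$ sets of edges. So each orbit of pole sets arises in this way from at most $2^{O(v)}$ graphs $\Gamma$. Both the size of $\Pi$ and the degree of $\mu_\Pi$ are $O(v)$, and (\ref{TEST}) follows by the pigeonhole principle.
\end{proof}

\subsection{The trichotomy}

\begin{thm}\label{POLES}{\bf (Reading convergence from the poles).}
Fix any model of $A$.
\begin{enumerate}
\item[(I)] If there are no poles, then $A$ is of product type and $\gamma(A)\le1$.
\item[(II)] If there are poles, all of them binary, and they admit no open fork, then $A$ is of Cauchy type and $1<\gamma(A)<\infty$.
\item[(III)] Otherwise $A$ has factorial growth.
\end{enumerate}
\end{thm}

\begin{proof}
A regular noetherian domain is the intersection of its localizations at primes of height one. In case (I) this gives $A_S\subseteq R_S$, and Proposition \ref{UPPER} applies.

In case (II), apply Lemma \ref{PENCIL} to the set of all poles to obtain $t\in E$. A finite generating set of $A$ as an $\FI$--algebra has finitely many poles. Multiplying the polynomials given by the lemma, we find one nonzero $p$ such that each of these poles contains some $p(t_i,t_j)$. Therefore $A_S\subseteq R_S[\,p(t_i,t_j)^{-1}\,]$ for all $S$. Now apply Propositions \ref{UPPER} and \ref{EXP}.

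Case (III) is Proposition \ref{FACT}.
\end{proof}

\begin{thm}\label{MAIN}{\bf (Trichotomy for $\FIW$--domains).}
Let $A$ be an $\FIW$--domain. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $A$ is of product type, and $\gamma(A)\le1$.
\item[(II)] $A$ is of Cauchy type but not of product type, and $1<\gamma(A)<\infty$.
\item[(III)] $A$ is not of Cauchy type, and $A$ has factorial growth.
\end{enumerate}
\end{thm}

\begin{proof}
If $A$ has factorial growth, then it is not of Cauchy type, by Proposition \ref{UPPER}. Otherwise $A$ has a model, by Propositions \ref{NOMODEL} and \ref{MODEL}, and this model falls under case (I) or (II) of Theorem \ref{POLES}. In the latter case $\gamma(A)>1$, so $A$ is not of product type.
\end{proof}

\begin{example}{\bf (Some algebras of rational functions).}
In each example we multiply the listed functions by a common indeterminate of degree $1$, which belongs to $F$, to obtain a graded domain with a model.
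\begin{itemize}
\item The entries $\langle y_i,y_j\rangle$ of a Gram matrix have no poles and give case (I).
\item The functions $1/(t_i-t_j)$ give case (II), as do the functions $1/(t_i\pm t_j)$ and the cross-ratios. When $m=1$, no fork is open.
\item The functions $1/(t_i+t_j+t_l)$ have a pole that is not binary, and give case (III).
\item The functions $1/\langle y_i-y_j,y_i-y_j\rangle$, with $y_i\in\C^m$ and $m\ge2$, give case (III). An open fork is $(z+u,z+u',z)$, where $u,u'$ are generic isotropic vectors, taken on different isotropic lines if $m=2$.
\end{itemize}
\end{example}

\section{Convergence and nonconvergence for hypersurface complements}

Let $X_n\subseteq V^n$ and $\Lambda_n$ be as in the introduction. We call the irreducible polynomials that define the deleted hypersurfaces \emph{equations}, and we consider them up to scalars. The group $H^1(X_n;\C)$ is spanned by the forms $\dlog f$, where $f$ is an equation. Products of these forms have logarithmic poles on any normal crossings compactification of $X_n$, and such forms inject into cohomology \cite[(3.2.13)--(3.2.14)]{Deligne}. So $\Lambda_n$ is the algebra of rational differential forms generated by the $\dlog f$.

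We use Section \ref{GEOM} with $F=\C$ and $Y=V$. An equation involving at least two points generates a divisor, whose support is the set of points involved.

Residues will take the place of the valuation argument in Proposition \ref{FACT}. Let $\fq\subset R_{[n]}$ be the kernel of a tuple, and let $w_1,\dots,w_d$ be a regular system of parameters of its local ring. Taking orders of vanishing along $w_1$, then $w_2$, and so on, defines a valuation $\nu\colon Q_{[n]}^\times\to\Z^d$. It dominates the local ring and sends the $w_l$ to the standard basis. Taking residues in the same order defines, after a choice of sign, a linear functional on $\Lambda^d_n$ with
\begin{equation}\label{RES}
\Res(\dlog f_1\wedge\dots\wedge\dlog f_d)=\det\big(\nu(f_1),\dots,\nu(f_d)\big).
\end{equation}
For $U\subseteq[n]$, the residue field of $\nu$ on $Q_U$ contains $F(y_U)$. Abhyankar's inequality states that the rank of the value group, as an abelian group, plus the transcendence degree of the residue field is at most the transcendence degree of the field. Hence
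\begin{equation}\label{ABH}
\text{the rank of $\nu(Q_U^\times)$ is at most the corank of $y_U$.}
\end{equation}

\begin{thm}\label{HYPER}{\bf (Dichotomy for hypersurface complements).}
If the family comes from a curve, then $\gamma(\Lambda)<\infty$. Otherwise $\Lambda$ has factorial growth.
\end{thm}

\begin{proof}
Suppose that the family comes from a curve. Let $B$ be the algebra of rational differential forms on $V$. An equation in two points divides some $p(t_i,t_j)$ in $R_{[n]}$, so every $\dlog f$ lies in $B^{\otimes n}[\,p(t_i,t_j)^{-1}]$. Thus $\Lambda$ is of Cauchy type, and Proposition \ref{UPPER} applies.

Now suppose that the family does not come from a curve. By Lemma \ref{PENCIL}, either some equation involves at least three points, or the binary equations admit an open fork. In each case we obtain a connector, after absorbing indices and shifting $\Lambda$ in the first. For $\Gamma\in\cG_v$ and large $n$, take the tuple of Lemma \ref{CONFIG}. We will construct a residue $\Res_\Gamma$ and a product $\omega_\Gamma$ of $3v\kappa$ forms $\dlog f$ such that $\Res_\Gamma(\omega_\Gamma)\ne0$ and, for all $\Delta\in\cG_v$ and $g\in\W_n$,
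\begin{equation}\label{DIAG}
\Res_\Gamma(g\,\omega_\Delta)\ne0\quad\Longrightarrow\quad\Delta=\Gamma\ \text{ and }\ g\,\omega_\Gamma=\omega_\Gamma .
\end{equation}
Then the orbit sums of the $\omega_\Gamma$ are linearly independent, and (\ref{TEST}) holds.

\medskip\noindent\emph{Case 1: $\kappa=1$.}
Let $f$ be the equation realized by the connector. For each midpoint $e$ with ends $a,b$, let $w_e$ be the copy of $f$ on the indices $a,b,e$. Since $f$ is irreducible and involves its third argument, the gradient of $w_e$ in the variable $y_e$ is nonzero at our tuple. No other $w_{e'}$ involves that variable. So the $w_e$ have independent differentials, and they form a regular system of parameters. Let $\Res_\Gamma$ be the associated residue, and put $\omega_\Gamma=\bigwedge_e\dlog w_e$.

Suppose that $\Res_\Gamma(g\omega_\Delta)\ne0$. By (\ref{RES}), every equation in $g\omega_\Delta$ vanishes at our tuple. By Lemma \ref{CONFIG}(c), $g$ carries the $3v$ triples of $\Delta$ onto those of $\Gamma$. A midpoint lies in one triple and a node in at least two, so $g$ induces an isomorphism $\Delta'\to\Gamma'$. Hence $\Delta=\Gamma$, and $g$ fixes each vertex of $\Gamma''$ up to sign. The kernel of $(y_a,y_b,y_e)$ is generated by $w_e$, so $gw_e$ is a scalar multiple of $w_e$. This proves (\ref{DIAG}).

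\medskip\noindent\emph{Case 2: $\kappa=2$.}
Let $f(y,z)=0$ and $f'(y',z)=0$ be the equations of the fork. The gradient of $f$ in $y$ and the gradient of $f'$ in $y'$ are nonzero at the fork. We claim that their two gradients in $z$ are linearly independent there. Otherwise we could differentiate the two equations and eliminate $dz$. This would give a nontrivial linear relation among the K\"ahler differentials of the coordinates of $y$ and $y'$, which are algebraically independent.

Each of the $6v$ edges $\{a,e\}$ of $\Gamma''$ carries a copy $w_{ae}$ of $f$ or $f'$. By the claim these form a regular system of parameters. Let $\nu$ and $\Res_\Gamma$ be the associated valuation and residue. Two midpoints in the same star may also satisfy an equation, and this could cause cancellation in an orbit sum. We must choose $\omega_\Gamma$ to avoid it.

By Lemma \ref{CONFIG}(b) and (d), a pair of indices satisfies at most one binary equation, and it satisfies none unless it lies in a star. So a product of $6v$ binary forms with nonzero residue is determined up to sign by a simple graph $H$, each of whose edges lies in a unique star. By (\ref{ABH}) and Lemma \ref{CONFIG}(d), the group $\nu(Q_{U_a}^\times)$ has rank $|U_a|-1$, and is generated by the $\nu(w_{ae})$. The matrix in (\ref{RES}) is therefore block diagonal, with one block for each star. So $H$ has exactly $|U_a|-1$ edges in $U_a$. Applying (\ref{ABH}) to subsets of $U_a$ shows that these edges contain no cycle. Hence they form a spanning tree of $U_a$.

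Call a spanning tree of $U_a$ \emph{admissible} if each of its edges satisfies an equation, its block has nonzero determinant, and $a$ is not a leaf. The tree joining $a$ to all its midpoints is admissible. The graphs $H$ without leaves that have nonzero residue are exactly the unions of one admissible tree for each star.

If $a$ has degree two, there is only one admissible tree. If $a$ has degree three, number the edges of $\Gamma$ at $a$ by $1,2,3$, and let $e_1,e_2,e_3$ be the corresponding midpoints in $U_a$. Apart from the tree centred at $a$, the only candidates are the six paths
\[
e_i - e_j - a - e_l,\qquad\{i,j,l\}=\{1,2,3\}.
\]
Such a path moves the trivalent vertex from $a$ to $e_j$. It shortens edge $j$ by one, lengthens edge $l$ by one, and leaves the length of edge $i$ unchanged. Thus every union of admissible trees is a subdivision of $\Gamma$. Its vector of edge lengths is $(4,\dots,4)$ plus one contribution from each vertex of $\Gamma$, and the seven candidates at a vertex make seven different contributions.

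Fix a generic linear functional on length vectors, and at each vertex choose the admissible tree that maximizes it. Let $H_\Gamma$ be the union of the chosen trees, and let $\omega_\Gamma$ be the corresponding product of forms. Then $\Res_\Gamma(\omega_\Gamma)\neq0$, and no other union of admissible trees has the same length vector as $H_\Gamma$.

Suppose that $\Res_\Gamma(g\omega_\Delta)\ne0$. The graph $gH_\Delta$ has no leaves, so it is a union of admissible trees, and hence a subdivision of $\Gamma$. Therefore $\Delta=\Gamma$. The isomorphism $g\colon H_\Gamma\to gH_\Gamma$ induces an automorphism of $\Gamma$, which must be trivial. So the two graphs have the same length vector, $gH_\Gamma=H_\Gamma$, and $g$ fixes each vertex of this graph up to sign. Since each pair satisfies at most one equation, $g$ fixes every factor of $\omega_\Gamma$. This proves (\ref{DIAG}).
\end{proof}

\begin{cor}\label{PLANES}{\bf (Hyperplane complements).}
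Suppose that $V=\C$ and that all equations have degree one. If every equation involves at most two coordinates, then $H^*(X_\bullet;\C)$ has finite threshold. Otherwise it has factorial growth.
\end{cor}

\begin{proof}
The cohomology of a hyperplane complement is generated in degree one \cite{Brieskorn}. If every equation involves at most two coordinates, the family comes from a curve, with $t$ the coordinate on $V$.
\end{proof}

For example, the arrangement generated by $x_1-x_2$ and $x_1-2x_2+x_3$, which appears in \cite{CEF}, has factorial growth.

\section{Convergence is undecidable}

A \emph{counter machine} is a finite program acting on two nonnegative integer counters. An instruction increments a counter, or tests a counter for zero and decrements it if it is nonzero, or halts. It is undecidable whether such a machine halts when started with both counters at zero \cite{Minsky}.

\subsection{Pebble automata}

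A \emph{pebble automaton} works on cells $0,1,\dots,\ell$. It has a head with finitely many states, and three pebbles. The head sees which pebbles lie on its cell, and whether this cell is cell $0$. Depending on this information and on its state, it changes state and moves one cell to the left or right, possibly carrying some of these pebbles. It never moves left from cell $0$. A \emph{configuration} specifies a state, and positions less than $\ell$ for the head and the pebbles. It is \emph{immortal} if the head never reaches cell $\ell$.

\begin{lem}\label{PEBBLE}{\bf (Halting and immortality).}
From a counter machine $M$ one can compute a pebble automaton that has an immortal configuration, for some $\ell$, if and only if $M$ halts.
\end{lem}

\begin{proof}
The positions of two pebbles record the counters, and the third pebble is a clock. To test or move a pebble, the head sweeps left to cell $0$, sweeps right until it finds the pebble, and then acts on it. Before each instruction of $M$, the automaton moves the clock one cell to the right. At the halt instruction it performs a \emph{reset}: it fetches each pebble back to cell $0$ and restarts the program. A step that would leave the head in place is replaced by a step right and a step left.

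Each of these routines consists of finitely many sweeps and single steps. From any configuration, therefore, the head either reaches cell $\ell$ or finishes its current routine. All later routines are run from their beginning and behave as intended. Because of the clock, an immortal run contains infinitely many resets. Between two complete resets it simulates $M$ from the initial state to the halt instruction, so $M$ halts. Conversely, if $M$ halts and $\ell$ is large, the initial configuration is immortal.
\end{proof}

\subsection{The algebra of an automaton}

Let $\mathcal M$ be the set of four \emph{markers}: the head and the three pebbles. We encode a cell by a \emph{letter}, and give each letter an initial and a terminal \emph{port}. A letter whose cell contains the head also records a state.
\begin{itemize}
\item For $S\subseteq T\subseteq\mathcal M$ there are \emph{interior letters} with ports $S^{\rm out},T^{\rm in}$. They encode a cell containing the markers $T\setminus S$, with the markers $S$ to its left.
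\item For $s\in\{1,2,3\}$ and $T\subseteq\mathcal M$ there are \emph{left letters} with ports $L_s,T^{\rm in}$. They encode cell $0$ containing the markers $T$.
\item For $s\in\{1,2,3\}$ there is a \emph{right letter} with ports $\mathcal M^{\rm out},R_s$. It encodes the empty cell $\ell$.
\end{itemize}
Divide the ports into the \emph{groups} $\{L_1,L_2,L_3\}$, $\{R_1,R_2,R_3\}$, and $\{S^{\rm in},S^{\rm out}\}$ for $S\subseteq\mathcal M$.

The algebra $A_M$ has commuting or anticommuting generators $x^c_{ij}$ of degree $1$, one for each letter $c$ and each ordered pair $i\neq j$. Sign changes act trivially. We picture $x^c_{ij}$ as an edge from $i$ to $j$, with the initial port of $c$ at $i$ and the terminal port at $j$. There are two kinds of relations.
\begin{enumerate}
\item[(R1)] A product of two generators is zero if they share an index at which their ports are not two different members of one group.
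\item[(R2)] Suppose that $c,c'$ encode adjacent cells, that one of them contains the head, and that the next step moves the head to the other. If $c'$ is a right letter, then $x^c_{ij}x^{c'}_{jl}=0$. Otherwise $x^c_{ij}x^{c'}_{jl}=x^{\tilde c}_{ij}x^{\tilde c'}_{jl}$, where $\tilde c,\tilde c'$ encode the two cells after the step and have the same ports at $i$ and $l$ as before. Here $i,j,l$ are distinct.
\end{enumerate}

\begin{thm}\label{UNDEC}{\bf (Convergence is undecidable).}
If $M$ does not halt, then $\gamma(A_M)\le1$. If $M$ halts, then (\ref{SERIES}) diverges for $P=1$ and every $q>1$. In particular, for no $q>1$ is there an algorithm that decides convergence from a finite quadratic presentation with generators in $\FIW$--degree $2$.
\end{thm}

\begin{proof}
Call a monomial \emph{legal} if no relation (R1) divides it. It is a directed graph with lettered edges, and we order its factors lexicographically by their index pairs. A binomial relation (R2), applied in either direction, preserves legality, the underlying directed graph, and the sign. So $A_M$ has a basis indexed by those equivalence classes of legal monomials, under the binomial relations, that contain no multiple of a monomial relation (R2).

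The edges of a legal graph are partitioned into \emph{strands}. These are the maximal directed paths and cycles whose inner vertices use groups $\{S^{\rm in},S^{\rm out}\}$. The sets $S$ increase along a strand. So a strand carries each marker at most once, and a cyclic strand carries none. The relations (R2) act on each strand separately, and at most one of them applies to a given strand in the forward direction. It follows that two lettered strands are equivalent exactly when their forward evolutions meet. Hence a legal monomial is zero exactly when the forward evolution of one of its strands runs into a right letter. A strand that begins with a left letter and ends with a right letter is a configuration of the automaton, and it is nonzero exactly when the configuration is immortal.

Suppose that $M$ does not halt. By Lemma \ref{PEBBLE}, no nonzero monomial contains such a strand. Each connected component of a nonzero monomial therefore has at most one vertex using the ports $L_s$ or $R_s$, and so consists of at most three strands. Up to isomorphism there are $O(e^4)$ strands with $e$ edges. So the number $c_e$ of possible components with $e$ edges is bounded by a polynomial in $e$. The number of isomorphism classes of nonzero monomials of degree $d$ is at most the coefficient of $z^d$ in $\prod_{e\ge1}(1-z^e)^{-c_e}$, and this product converges for $|z|<1$. Recording the positions of $a$ fixed indices costs a factor of at most $(2d+1)^a$. Hence $\gamma(A_M)\le1$.

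Suppose that $M$ halts, and fix an immortal configuration on cells $0,\dots,\ell$. For $\Gamma\in\cG_v$, direct the edges of the bipartite graph $\Gamma'$ from one side to the other. Replace each edge by a strand encoding this configuration, using different ports $L_s$ or $R_s$ for the strands at each node. The resulting monomial is nonzero and has degree $3v(\ell+1)$. Its underlying graph is a subdivision of $\Gamma$, so it determines $\Gamma$ and has no nontrivial automorphism. The relations preserve underlying graphs, so the orbit sums of these monomials are linearly independent. Thus $b_0(3v(\ell+1))\ge|\cG_v|$, and the terms of (\ref{SERIES}) for $P=1$ are unbounded for every $q$.
\end{proof}

\begin{thebibliography}{MPY}
\small

\bibitem[An]{Anick} D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. 122 (1985), 87--112.

\bibitem[Au]{Austin} T.~Austin, \emph{On exchangeable random variables and the statistics of large graphs and hypergraphs}, Probab. Surv. 5 (2008), 80--145.

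\bibitem[Bo]{Bol} B.~Bollob\'as, \emph{The asymptotic number of unlabelled regular graphs}, J. London Math. Soc. (2) 26 (1982), 201--206.

\bibitem[BR]{BR} H.~Breloer and C.~Riener, \emph{Symmetric and isotypic Hilbert series for symmetric ideals}, arXiv:2606.18895.

\bibitem[Br]{Brieskorn} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, exp. 401, Lecture Notes in Math. 317, Springer, 1973.

\bibitem[Ca]{Casto} K.~Casto, \emph{$\mathrm{FI}_G$-modules and arithmetic statistics}, arXiv:1703.07295.

\bibitem[CEF]{CEF} T.~Church, J.~S. Ellenberg and B.~Farb, \emph{Representation stability in cohomology and asymptotics for families of varieties over finite fields}, Contemp. Math. 620 (2014), 1--54.

\bibitem[De]{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[FW]{FW} B.~Farb and J.~Wolfson, \emph{\'Etale homological stability and arithmetic statistics}, arXiv:1512.00415.

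\bibitem[FO]{FO} B.~Feigin and A.~Odesskii, \emph{A family of elliptic algebras}, Internat. Math. Res. Notices (1997), no.~11, 531--539.

\bibitem[GL]{GL} A.~Ghosh and A.~Lopez, \emph{Computability of equivariant Gr\"obner bases}, arXiv:2507.08990.

\bibitem[JW1]{JW1} R.~Jim\'enez Rolland and J.~C.~H. Wilson, \emph{Convergence criteria for $\FIW$-algebras and polynomial statistics on maximal tori in type B/C}, arXiv:1604.06392.

\bibitem[JW2]{JW2} R.~Jim\'enez Rolland and J.~C.~H. Wilson, \emph{Stability for hyperplane complements of type B/C and statistics on squarefree polynomials over finite fields}, arXiv:1703.06349.

\bibitem[Mi]{Minsky} M.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem[MPY]{MPY} D.~Moseley, N.~Proudfoot and B.~Young, \emph{The Orlik--Terao algebra and the cohomology of configuration space}, arXiv:1603.01189.

\bibitem[NS]{NS} R.~Nagpal and A.~Snowden, \emph{The semi-linear representation theory of the infinite symmetric group}, arXiv:1909.08753.

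\bibitem[Pi]{Pillay} A.~Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem[Ro1]{Rov1} M.~Rovinsky, \emph{Partial fraction decompositions, and semilinear representations of infinite symmetric groups}, arXiv:2205.15144.

\bibitem[Ro2]{Rov2} M.~Rovinsky, \emph{L\"uroth's theorem for fields of rational functions in infinitely many permuted variables}, arXiv:2408.04028.

\end{thebibliography}

\end{document}
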